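\documentclass[12pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\mre}{Re}

\def\DD{\mathbb D}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\HH{\mathcal H}
\def\veps{\varepsilon}
\def\ii{\operatorname{i}}

\title{Sharp Bergman embeddings for Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30B50. Secondary 30H10, 30H20, 47B33.}

\begin{document}
\begin{abstract}
Bayart and Brevig embedded the Hardy space of Dirichlet series $\HH^p$, $1\leq p<2$, into a Hilbertian Bergman space of the half-plane. We find the best constant in their inequality: in the conformally invariant normalization it is $2^{1/p}$, for every $0<p<2$. We then ask whether the same constant works for the critical Bergman space of any exponent $q>p$. The embedding is always bounded, but for $0<p<2$ its norm is $2^{1/p}$ if and only if $q$ is at least a certain threshold $q_*(p)$. We show that $q_*(p)-p$ is comparable to $p(2-p)$. Two sharp results on composition operators follow.
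\end{abstract}

\maketitle

\section{Introduction}

Hedenmalm, Lindqvist and Seip \cite{HLS} observed that a Dirichlet series $f(s)=\sum_{n\geq1}a_nn^{-s}$ with square-summable coefficients belongs locally to the classical Hardy space of $\CC_{1/2}$, where $\CC_\theta:=\{s=\sigma+it\,:\,\sigma>\theta\}$. The present paper is about the best constants in the non-Hilbertian versions of this fact.

For $0<p<\infty$, let $\HH^p$ be the completion of the Dirichlet polynomials with respect to
\[\|f\|_{\HH^p}^p:=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|f(it)|^p\,dt.\]
Point evaluations in $\CC_{1/2}$ are continuous on $\HH^p$ (see \cite{Bayart02,CG}), so its elements are holomorphic there.

For $\alpha>1$, put $d\mu_\alpha(z)=(\alpha-1)(1-|z|^2)^{\alpha-2}\,dA(z)$, where $A$ is area measure normalized by $A(\DD)=1$. The Bergman space $A^q_\alpha(\DD)$ consists of the holomorphic functions in $L^q(\mu_\alpha)$. We carry it over to $\CC_{1/2}$ by the map $\mathcal T(z)=\frac12+\frac{1-z}{1+z}$, and obtain the conformally invariant space $A^q_{\alpha,\ii}$ with
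\begin{equation}\label{eq:norm}
\|f\|_{A^q_{\alpha,\ii}}^q:=\int_\DD|f\circ\mathcal T|^q\,d\mu_\alpha=\frac{4^{\alpha-1}(\alpha-1)}{\pi}\int_\RR\int_{1/2}^\infty|f(s)|^q\left(\sigma-\frac12\right)^{\alpha-2}\frac{d\sigma\,dt}{|s+1/2|^{2\alpha}}.
\end{equation}
A theorem of Hardy and Littlewood says that $H^p(\DD)\subset A^q_{q/p}(\DD)$ for $0<p<q<\infty$, and Kulikov \cite{Kulikov} proved that this inclusion has norm $1$. The corresponding quantity for Dirichlet series is
\[C(p,q):=\sup\Big\{\|f\|_{A^q_{q/p,\ii}}\,:\,\|f\|_{\HH^p}\leq1\Big\}.\]

Bayart and Brevig \cite[Thm.~1]{BB} proved that $C(p,2)<\infty$ for $1\leq p<2$. This extends to $0<p<2$ if one combines the coefficient inequality of \cite{Kulikov} with the work of Olsen \cite{Olsen}. Neither argument identifies the constant. One cannot simply quote the theorem in the disc, because Harper \cite{Harper} showed that the local embedding
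\begin{equation}\label{eq:local}
\|f\circ\mathcal T\|_{H^p(\DD)}\leq C_p\|f\|_{\HH^p}
\end{equation}
is false for $0<p<2$. It does hold for $p\geq2$, by recent work of Chen, Fang, Guo, Hou, Shao and Zhou \cite{CFGHSZ} and of Andersson and Brevig \cite{AB}. The earlier result closest to ours is due to Brevig \cite{Brevig17a}, who found that the best constant in \eqref{eq:local} for $p=2$ is $\sqrt2$.

Our first result is the sharp form of the theorem of Bayart and Brevig.

\begin{thm}\label{thm:hilbert}
If $0<p<2$, then $C(p,2)=2^{1/p}$. In other words, every $f\in\HH^p$ satisfies
\[\left(\int_\RR\int_{1/2}^\infty|f(s)|^2\left(\sigma-\frac12\right)^{\frac2p-2}\frac{d\sigma\,dt}{|s+1/2|^{4/p}}\right)^{\frac12}\leq2^{1-\frac1p}\sqrt{\frac{\pi p}{2-p}}\;\|f\|_{\HH^p},\]
and the constant is best possible.
\end{thm}

When $2/p$ is an integer, this can be deduced from \cite{Brevig17a,Kulikov} by taking powers of reproducing kernels. For the other values of $p$ we need an inequality, without any error term, for Riesz means of the generalized divisor function.

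In view of Theorem~\ref{thm:hilbert} and Kulikov's theorem, one would like to have $C(p,q)=2^{1/p}$ for all $0<p<q<\infty$. This turns out to be false. It does, however, remain true in a range which includes arbitrarily small $q$, where Hilbert space methods are not available.

\begin{thm}\label{thm:main}
Let $0<p<q<\infty$.
\begin{itemize}
\item[(i)] We have $2^{1/p}\leq C(p,q)<\infty$.
\item[(ii)] There is an absolute constant $\alpha_0$ such that $C(p,q)=2^{1/p}$ whenever $q\geq\alpha_0p$.
\item[(iii)] For every $0<p<2$ there is a number $q_*(p)$ such that $C(p,q)=2^{1/p}$ if and only if $q\geq q_*(p)$. It satisfies
\[p+\frac{p(2-p)}{11}<q_*(p)\leq\min(2,\alpha_0p).\]
\end{itemize}
\end{thm}

Since $\min(2-p,\alpha_0p)\leq\alpha_0p(2-p)$, part (iii) determines the length $q_*(p)-p$ of the exceptional interval up to absolute constants. We have not been able to find $q_*(p)$ exactly, nor the value of $C(p,q)$ below the threshold.

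The embedding was used in \cite[Thm.~2]{BB} to show that linear symbols involving at least two primes generate bounded composition operators $\mathcal C_\varphi f=f\circ\varphi$ on $\HH^p$, $p\geq1$. Theorem~\ref{thm:main} gives the best target space for these operators.

\begin{cor}\label{cor:linear}
Let $\varphi(s)=c_1+\sum_{j=1}^dc_{p_j}p_j^{-s}$, where $d\geq2$, every $c_{p_j}$ is non-zero and $\mre c_1=1/2+\sum_j|c_{p_j}|$. For $0<p,q<\infty$, the operator $\mathcal C_\varphi\colon\HH^p\to\HH^q$ is bounded if and only if $q\leq(d+1)p/2$.
\end{cor}

\subsection*{Organization} Five sections follow this introduction.
\begin{itemize}
\item In Section~\ref{sec:hilbert} we prove the inequality for the divisor function and deduce Theorem~\ref{thm:hilbert}.
\item Section~\ref{sec:poisson} contains estimates for Poisson kernels on the polytorus, which lead to part (i) of Theorem~\ref{thm:main}.
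\item Parts (ii) and (iii) are proved in Sections~\ref{sec:large} and~\ref{sec:threshold}, respectively.
\item Section~\ref{sec:comp} deals with composition operators. It contains the proof of Corollary~\ref{cor:linear} and a sharp norm estimate.
\end{itemize}

\subsection*{Notation} We write $X\ll Y$ if $X\leq CY$ for a constant $C$, and $X\asymp Y$ if $X\ll Y\ll X$. In Sections~\ref{sec:poisson} and~\ref{sec:large} such constants are absolute, unless a subscript indicates otherwise. The $j$th prime is $p_j$, the von Mangoldt function is $\Lambda$, and $d_\alpha(n)$ is defined by $\zeta(s)^\alpha=\sum_{n\geq1}d_\alpha(n)n^{-s}$. The normalized Haar measure is denoted by $m$ on $\TT$, and by $\nu$ on $\TT^n$ and $\TT^\infty$. Replacing each $p_j^{-s}$ in $f$ by a variable $z_j$ gives the Bohr lift $\mathcal Bf$, which satisfies $\|f\|_{\HH^p}=\|\mathcal Bf\|_{L^p(\nu)}$ (see \cite{Bayart02}). By Fatou's lemma, it is enough to prove upper bounds for $C(p,q)$ for Dirichlet polynomials.

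\section{The Hilbertian embedding}\label{sec:hilbert}

\subsection{Contractive inequalities and a lower bound} We will use two results of Kulikov \cite[Cor.~1.3 and Thm.~5.1]{Kulikov}. The case $p=1$ of the second one is due to Helson \cite{Helson}.

\begin{lem}\label{lem:kulikov}
\leavevmode
\begin{itemize}
\item[(a)] If $p>0$ and $g$ is holomorphic in $\DD$, then $\|g\|_{A^q_{q/p}(\DD)}$ is a non-increasing function of $q\in(p,\infty)$.
\item[(b)] If $0<p<2$ and $f(s)=\sum a_nn^{-s}$ is a Dirichlet polynomial, then $\sum|a_n|^2/d_{2/p}(n)\leq\|f\|_{\HH^p}^2$.
\end{itemize}
\end{lem}

For $w\in\CC_0$, consider the usual test function
\begin{equation}\label{eq:kernel}
k_w(s):=\frac{\zeta(s+1/2+\overline w)^{2/p}}{\zeta(1+2\mre w)^{1/p}}.
\end{equation}
It belongs to $\HH^r$ for every $r<\infty$, and $\|k_w\|_{\HH^p}=1$ (see \cite{Bayart02,CG}).

\begin{lem}\label{lem:lower}
If $0<p<q<\infty$, then $C(p,q)\geq2^{1/p}$.
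\end{lem}

\begin{proof}
Let $x>0$. We apply the standard estimate
\begin{equation}\label{eq:pointwise}
|g(z)|^p(1-|z|^2)\leq\|g\|_{A^q_{q/p}(\DD)}^p
\end{equation}
to $g=k_x\circ\mathcal T$ at $z=(1-x)/(1+x)$. This gives $C(p,q)^p\geq4x\zeta(1+2x)/(1+x)^2$, and the right-hand side tends to $2$ as $x\to0$.
\end{proof}

\subsection{Riesz means of the divisor function} The matching upper bound rests on the next lemma. For $\alpha=1$ it says that $\lfloor x\rfloor\leq x$.

\begin{lem}\label{lem:divisor}
If $\alpha\geq1$ and $x>1$, then
\[\sum_{n\leq x}d_\alpha(n)\left(1-\frac{\log n}{\log x}\right)^{\alpha-1}\leq x.\]
\end{lem}

The proof will be reduced to a positivity property of the remainder in Mertens' theorem. For $u\geq0$, set
\[M(u):=\sum_{\log n\leq u}\frac{\Lambda(n)}n+1-e^{-u}\qquad\text{and}\qquad N(u):=M(u)-u.\]
By Mertens' theorem, $N$ is bounded.

\begin{lem}\label{lem:mertens}
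Let $1<\kappa\leq3$, and let $a,y\geq0$ satisfy $a+y\geq\log8$. Then
\[\int_a^\infty\frac{N(w)}{(w+y)^{\kappa}}\,dw\geq0.\]
\end{lem}

\begin{proof}
We first check that $N\geq0$ on $[\log3,\infty)$. For an integer $k\geq1$, the function $N$ decreases on $[\log k,\log(k+1))$ to the limit
\[L_k=\sum_{n\leq k}\frac{\Lambda(n)}n+\frac k{k+1}-\log(k+1).\]
Direct computation gives $L_2>-0.09$, and $L_k>0.07$ for $3\leq k\leq8$. Moreover,
\[k\sum_{n\leq k}\frac{\Lambda(n)}n\geq\sum_{n\leq k}\Lambda(n)\left\lfloor\frac kn\right\rfloor=\log k!\geq k\log k-k+\frac{\log(2\pi k)}2,\]
so $L_k\geq(\log(2\pi k)-4)/(2k)>0$ for $k\geq9$.

We may therefore assume that $a<\log3$. On $[a,\infty)$, the weight $\phi(w)=((a+y)/(w+y))^\kappa$ is decreasing and satisfies $(1+w/\log8)^{-3}\leq\phi(w)\leq1$. The primitive
\[N_1(x):=\int_0^{\log x}N(w)\,dw=\sum_{n\leq x}\frac{\Lambda(n)}n\log\frac xn+\log x-1+\frac1x-\frac{(\log x)^2}2\]
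has the following values, rounded to four decimals.
\[\begin{array}{c|ccccc}
x&2&3&4&8&16\\ \hline
N_1(x)&-0.0471&-0.0310&0.0210&0.1906&0.4225
\end{array}\]
Consequently,
\[\int_{\log3}^\infty N\phi\geq0.051\left(\frac35\right)^3+0.169\left(\frac12\right)^3+0.231\left(\frac37\right)^3>0.05.\]
It remains to see that $\int_a^{\log3}N\phi\geq-0.05$. If $a\geq\log2$, this integral is at least $-0.09\log(3/2)>-0.04$. If $a<\log2$, then the interval $[a,\log2)$ contributes at least $N_1(2)>-0.05$, since $N\leq0$ on $[0,\log2)$. On $[\log2,\log3)$ both $N$ and $\phi$ are decreasing and have positive integrals, so this interval gives a positive contribution by Chebyshev's integral inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:divisor}]
For $\beta,u>0$, define
\[h_\beta(u):=\frac{e^{-u}}{\Gamma(\beta)}\sum_{\log n<u}d_\beta(n)(u-\log n)^{\beta-1}\qquad\text{and}\qquad\ell_\beta(u):=\frac{u^{\beta-1}}{\Gamma(\beta)}.\]
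We have to prove that $h_\alpha\leq\ell_\alpha$ for $\alpha>1$. The Laplace transforms of $h_\beta$ and $\ell_\beta$ are $(\zeta(1+s)/(1+s))^\beta$ and $s^{-\beta}$, so both families are semigroups under convolution on $[0,\infty)$. Since $h_1\leq1=\ell_1$, it is enough to treat $\alpha=1+\beta$ with $0<\beta<1$.

Suppose first that $x\leq8$. We have
\begin{equation}\label{eq:dalpha}
d_\alpha(p_j^k)=\prod_{l=1}^k\left(1+\frac{\alpha-1}l\right),
\end{equation}
so $d_\alpha(n)\leq c(n)^\beta$ for $n\leq7$, where $c(1),\dots,c(7)$ are $1,e,e,e^{3/2},e,e^2,e$. As $y^\beta\leq1-\beta+\beta y$ for $y\geq0$, the sum in the lemma is at most $(1-\beta)x+\beta G(x)$, where
\[G(x):=\sum_{n<x}c(n)\left(1-\frac{\log n}{\log x}\right).\]
The function $G$ is non-decreasing and equals $1$ on $(1,2]$. Here are some of its values, rounded upwards.
\[\begin{array}{c|ccccccccc}
x&2&2.9&3.9&4.8&5.7&6.5&7&7.5&8\\ \hline
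G(x)&1&1.95&2.86&3.86&4.76&5.70&6.28&6.88&7.40
\end{array}\]
Each value is at most the preceding abscissa. Hence $G(x)\leq x$ on $(1,8]$, as required.

Suppose next that $u=\log x\geq\log8$. The Laplace transform of the measure $dM$ is minus the logarithmic derivative of $\zeta(1+s)/(1+s)$. For every $b>0$ we therefore have, almost everywhere,
\begin{equation}\label{eq:chebyshev}
vh_b(v)=b\,(h_b*dM)(v).
\end{equation}
Put $X=1*h_\beta$ and $Y=N*h_\beta$. By \eqref{eq:chebyshev}, $\beta Y(v)=\int_0^v\big(yX'(y)-\beta X(y)\big)\,dy$. It follows that
\[J(v):=v^{-\beta}X(v)-\beta v^{-\alpha}Y(v)\]
is locally absolutely continuous on $(0,\infty)$, with $J'(v)=\alpha\beta v^{-\alpha-1}Y(v)$. Karamata's Tauberian theorem gives $v^{-\beta}X(v)\to1/\Gamma(\alpha)$ as $v\to\infty$, and $|Y|\leq|N|*h_\beta\ll X$. Thus $J(v)\to1/\Gamma(\alpha)$, and Fubini's theorem yields
\[\frac1{\Gamma(\alpha)}-J(u)=\alpha\beta\int_0^\infty h_\beta(y)\int_{\max(u-y,0)}^\infty\frac{N(w)}{(w+y)^{\alpha+1}}\,dw\,dy.\]
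The right-hand side is non-negative by Lemma~\ref{lem:mertens}.

To compare $h_\alpha$ with $J$, let $r=1-h_1\geq0$, so that $h_\alpha=X-r*h_\beta$. From \eqref{eq:chebyshev} with $b=1$ we get $(r*dM)(v)=M(v)-vh_1(v)\geq N(v)$. Using \eqref{eq:chebyshev} with $b=\beta$, we then find that
\[u\,(r*h_\beta)(u)\geq\int_0^ur(u-y)\,yh_\beta(y)\,dy=\beta\,(r*dM*h_\beta)(u)\geq\beta Y(u).\]
Hence $u^{-\beta}h_\alpha(u)\leq J(u)\leq1/\Gamma(\alpha)$.
\end{proof}

\subsection{The best constant} We can now compute $C(p,2)$.

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Let $\alpha=2/p$ and let $f(s)=\sum a_nn^{-s}$ be a Dirichlet polynomial. The function $f(1/2+s)/(1+s)^\alpha$ is the Laplace transform of
\[K(u)=\frac{e^{-u}}{\Gamma(\alpha)}\sum_{\log n<u}a_n\sqrt n\,(u-\log n)^{\alpha-1}.\]
By \eqref{eq:norm} and Plancherel's theorem,
\[\|f\|_{A^2_{\alpha,\ii}}^2=2\cdot4^{\alpha-1}(\alpha-1)\int_0^\infty|K(u)|^2\int_0^\infty\sigma^{\alpha-2}e^{-2\sigma u}\,d\sigma\,du=2^\alpha\int_0^\infty\frac{|K(u)|^2}{\ell_\alpha(u)}\,du.\]
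The Cauchy--Schwarz inequality gives
\[|K(u)|^2\leq h_\alpha(u)\sum_{\log n<u}\frac{|a_n|^2}{d_\alpha(n)}\,\frac{(u-\log n)^{\alpha-1}e^{-(u-\log n)}}{\Gamma(\alpha)}.\]
Here $h_\alpha\leq\ell_\alpha$ by Lemma~\ref{lem:divisor}, and the last fraction has integral $1$ over $(\log n,\infty)$. With Lemma~\ref{lem:kulikov}~(b), we obtain
\[\|f\|_{A^2_{\alpha,\ii}}^2\leq2^\alpha\sum_n\frac{|a_n|^2}{d_\alpha(n)}\leq2^{2/p}\|f\|_{\HH^p}^2.\]
The constant is optimal by Lemma~\ref{lem:lower}, and the second formulation of the theorem is read off from \eqref{eq:norm}.
\end{proof}

\section{Poisson kernels on the polytorus}\label{sec:poisson}

\subsection{Moments} In this section and the next two, $s=\sigma+it$ ranges over $\CC_0$ and Dirichlet series are evaluated at $1/2+s$. Set
\[d\tau(s):=\frac{d\sigma\,dt}{4\pi\sigma^2}\qquad\text{and}\qquad\Delta(s,w):=\frac{|s+\overline w|^2}{4\mre s\mre w}.\]
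Every conformal map from $\CC_0$ onto $\DD$ takes $\tau$ to the measure $(1-|z|^2)^{-2}\,dA(z)$. With $\alpha=q/p$, formula \eqref{eq:norm} becomes
\begin{equation}\label{eq:invariant}
2^{-\alpha}\|f\|_{A^q_{\alpha,\ii}}^q=(\alpha-1)\int_{\CC_0}\left(\frac{2\sigma|f(1/2+s)|^p}{|1+s|^2}\right)^\alpha d\tau(s).
\end{equation}

Let $z(s)=(p_j^{-1/2-s})_{j\geq1}$. Since $z(s)\in\ell^2$, the Poisson kernel
\[P_s(\chi):=\prod_{j=1}^\infty\frac{1-|z_j(s)|^2}{|1-\overline{z_j(s)}\chi_j|^2}=|\mathcal Bk_s(\chi)|^p\]
converges almost everywhere on $\TT^\infty$ and in $L^2(\nu)$, and $P_s\,d\nu$ is a product probability measure (see \cite{CG}). The series for $\log P_w$ also converges in $L^2(\nu)$. Integrating it term by term, we get
\begin{equation}\label{eq:entropy}
\int P_s\log P_w\,d\nu=\log\frac{|\zeta(1+s+\overline w)|^2}{\zeta(1+2\mre w)}.
\end{equation}
The Euler product shows that
\begin{equation}\label{eq:distance}
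E(s,w):=\exp\|z(s)-z(w)\|_2^2\asymp\frac{\zeta(1+2\mre s)\,\zeta(1+2\mre w)}{|\zeta(1+s+\overline w)|^2}
\end{equation}
for all $s,w\in\CC_0$. As $s\zeta(1+s)$ is continuous and zero-free in $\overline{\CC_0}$, it follows that
\begin{equation}\label{eq:localdistance}
E(s,w)\asymp\Delta(s,w)\qquad\text{if }|s|,|w|\leq5.
\end{equation}

\begin{lem}\label{lem:moments}
Let $s_1,s_2,s_3\in\CC_0$, and let $\theta_1,\theta_2,\theta_3\in[-2,2]$ have sum $1$. Then
\[\int P_{s_1}^{\theta_1}P_{s_2}^{\theta_2}P_{s_3}^{\theta_3}\,d\nu\ll\prod_{k<l}E(s_k,s_l)^{-\theta_k\theta_l}.\]
\end{lem}

\begin{proof}
For $|a|\leq2^{-1/2}$ and $\lambda\in\TT$,
\[\log\frac{1-|a|^2}{|1-\overline a\lambda|^2}=2\mre(\overline a\lambda)+\mre(\overline a^2\lambda^2)-|a|^2+\mathcal O(|a|^3).\]
Writing $a_k=z_j(s_k)$, we see that the logarithm of the integral in the $j$th variable is
\[\Big|\sum_k\theta_ka_k\Big|^2-\sum_k\theta_k|a_k|^2+\mathcal O(p_j^{-3/2})=-\sum_{k<l}\theta_k\theta_l|a_k-a_l|^2+\mathcal O(p_j^{-3/2}).\]
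We sum over $j$ and apply Fatou's lemma.
\end{proof}

\subsection{Geometric means} Fix a Dirichlet polynomial $f$ with $\|f\|_{\HH^p}=1$ and put $W=|\mathcal Bf|^p$, so that $\int W\,d\nu=1$. Define
\[U(s):=\exp\int P_s\log\frac W{P_s}\,d\nu\qquad\text{and}\qquad\omega(s):=\frac{2\sigma\zeta(1+2\sigma)}{|1+s|^2}.\]
Jensen's inequality and the elementary bounds $1\leq2\sigma\zeta(1+2\sigma)\leq1+2\sigma$ give
\begin{equation}\label{eq:basic}
\sqrt{U(s)}\leq\int\sqrt{WP_s}\,d\nu\leq1\qquad\text{and}\qquad\omega(s)\leq\frac{1+2\sigma}{|1+s|^2}=1-\frac{|s|^2}{|1+s|^2}.
\end{equation}
The function $\log W$ is plurisubharmonic, so it is majorized in the polydisc by its Poisson integral. In view of \eqref{eq:entropy},
\begin{equation}\label{eq:majorant}
\frac{2\sigma|f(1/2+s)|^p}{|1+s|^2}\leq\frac{2\sigma}{|1+s|^2}\exp\int P_s\log W\,d\nu=\omega(s)U(s).
\end{equation}

The next lemma exploits that the measures $P_s\,d\nu$ attached to distant points are nearly mutually singular. These are the tilted measures of Harper \cite{Harper}. Their near singularity for real $s$ underlies Perfekt's proof of the Fej\'er--Riesz inequality for $\HH^1$ \cite{Perfekt}. We quantify it by fractional moments, as is customary for branching random walks.

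\begin{lem}\label{lem:crude}
For every $\alpha>1$, we have $\int_{\CC_0}(\omega U)^\alpha\,d\tau\ll_\alpha1$.
\end{lem}

\begin{proof}
By \eqref{eq:basic}, the half-plane $\sigma>1$ gives a bounded contribution, and $\omega(s)\ll(1+t^2)^{-1}$ for $\sigma\leq1$. Vertical translations of $f$ preserve its norm, so it suffices to bound the integral of $U^\alpha$ over $(0,1]\times[0,1)$. We split this set into the boxes
\[(2^{-n-1},2^{-n}]\times[l2^{-n},(l+1)2^{-n}),\qquad n\geq0,\quad0\leq l<2^n,\]
and call $n$ the level of the box. All boxes have the same $\tau$-measure. Fix $0<\theta<1/4$ with $(1-4\theta)\alpha>1$. The lemma will follow if we prove that $y\ll_\theta N^{4\theta-1}$ whenever $U\geq y$ at $N\geq2$ points in distinct boxes.

Let $L=\lceil2\theta^{-1}\log_2N\rceil$. Among the given points we can select $s_1,\dots,s_{N'}$, with $N'\geq N/L$, whose levels are congruent modulo $L$. Write $P_j=P_{s_j}$ and $S=\sum_jP_j$. Applying Jensen's inequality to each factor of $W/P_j=(W/S)(S/P_j)$, we get
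\[y\leq U(s_j)\leq\left(\int\frac{WP_j}S\,d\nu\right)\left(\int S^\theta P_j^{1-\theta}\,d\nu\right)^{1/\theta}.\]
The sum over $j$ of the first factors is $1$. Since $L\ll_\theta N^\theta$, it is enough to show that
\begin{equation}\label{eq:fractional}
\int S^\theta P_j^{1-\theta}\,d\nu\ll_\theta N^{3\theta^2}
\end{equation}
for every $j$. By subadditivity of $x\mapsto x^\theta$, we may split $S$ into pieces and treat them separately.

If $s_k$ and $s_j$ have different levels, then $\Delta(s_j,s_k)\gg2^L$. By Lemma~\ref{lem:moments} and \eqref{eq:localdistance},
\[\int P_k^\theta P_j^{1-\theta}\,d\nu\ll2^{-L\theta/2}\leq\frac1N,\]
so these points together contribute $\mathcal O(1)$.

Let $\sigma_j=\mre s_j$. For $l\geq0$, let $S_l$ be the sum of the $P_k$ for which $s_k$ has the same level as $s_j$ and $2^l\sigma_j\leq|s_k+\overline{s_j}|<2^{l+1}\sigma_j$. The number $N_l$ of terms satisfies
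\[N_l\ll\min(N,2^l)\leq N^{3\theta}2^{l(1-3\theta)}.\]
Assume that $N_l>0$ and put $w=s_j+2^l\sigma_j$. Then $|w|\leq5$, and for each term $\Delta(s_j,s_k)\asymp4^l$ and $\Delta(s_j,w)\asymp\Delta(s_k,w)\asymp2^l$. With $\theta'=\theta/(1-\theta)\leq2\theta$, Lemma~\ref{lem:moments} gives
\[\int\frac{P_kP_j}{P_w}\,d\nu\ll1\qquad\text{and}\qquad\int P_w^{\theta'}P_j^{1-\theta'}\,d\nu\ll2^{-l\theta'(1-2\theta)}.\]
By H\"older's inequality,
\[\int S_l^\theta P_j^{1-\theta}\,d\nu\leq\left(\int\frac{S_lP_j}{P_w}\,d\nu\right)^\theta\left(\int P_w^{\theta'}P_j^{1-\theta'}\,d\nu\right)^{1-\theta}\ll\big(N_l2^{-l(1-2\theta)}\big)^\theta\ll N^{3\theta^2}2^{-l\theta^2}.\]
Summing over $l$, we arrive at \eqref{eq:fractional}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} --- (i)]
The lower bound is Lemma~\ref{lem:lower}. The upper bound follows from \eqref{eq:invariant}, \eqref{eq:majorant} and Lemma~\ref{lem:crude}.
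\end{proof}

\section{The sharp constant for large $q/p$}\label{sec:large}

When $\alpha$ is large, Lemma~\ref{lem:crude} shows that \eqref{eq:invariant} is smaller than $1$ unless $W$ is close to a Poisson kernel. In that case we argue by perturbation. This division into a global and a local step is familiar from the stability theory of sharp inequalities (see \cite{BE}). The difficulty here is that $|\mathcal Bf|^p$ is far from smooth when $p$ is small, and that no estimate may depend on the number of variables.

The following lemma will replace a bound for second derivatives. The device of combining an automorphism of the polydisc with a weight invariant under diagonal rotations appears in \cite[Sec.~2]{Perfekt}.

\begin{lem}\label{lem:psh}
Let $v$ be plurisubharmonic in $\CC^n$ with $v(0)=0$. Let $b$ be a holomorphic map from a neighborhood of $\overline\DD$ to $\CC^n$ with $b(0)=0$. If $\|b(\lambda)\|_\infty\leq1/4$ and $\|b(\lambda)\|_2\leq B$ for $\lambda\in\TT$, then
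\[\int_\TT v\circ b\,dm\leq3e^{4B+12B^2}\int_{\TT^n}v\,d\nu.\]
\end{lem}

\begin{proof}
The function $v_0(a)=\int_\TT v(\lambda a)\,dm(\lambda)$ is plurisubharmonic and non-negative, and it has the same integral over $\TT^n$ as $v$. Fix $a$ with $\|a\|_\infty\leq1/2$, and let $T$ be the automorphism of $\DD^n$ with coordinates $(a_j+z_j)/(1+\overline{a_j}z_j)$. Since $|1+y|^2\leq\exp(2\mre y+|y|^2)$ and $1-|a_j|^2\geq\exp(-2|a_j|^2)$, its Jacobian on $\TT^n$ satisfies
\[\prod_{j=1}^n\frac{1-|a_j|^2}{|1+\overline{a_j}\chi_j|^2}\geq\exp\big(-2|\langle\chi,a\rangle|-3\|a\|_2^2\big)=:J(\chi).\]
We have $J(\lambda\chi)=J(\chi)$ for $\lambda\in\TT$, and $\lambda\mapsto v_0(T(\lambda\chi))$ is subharmonic. Hence
\[\int v\,d\nu\geq\int(v_0\circ T)\,J\,d\nu=\iint v_0(T(\lambda\chi))\,dm(\lambda)\,J(\chi)\,d\nu(\chi)\geq v_0(a)\int J\,d\nu.\]
By Jensen's inequality, $\int J\,d\nu\geq\exp(-2\|a\|_2-3\|a\|_2^2)$. In particular, $v_0(2b(\lambda))\leq e^{4B+12B^2}\int v\,d\nu$ for $\lambda\in\TT$.

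Now consider $\Psi(w)=\int_\TT v(wb(\lambda))\,dm(\lambda)$. This function is subharmonic, and it is non-negative because $b(0)=0$. Its Poisson integral over $|w|=2$ therefore gives
\[\Psi(1)\leq3\int_\TT\Psi(2w)\,dm(w)=3\int_\TT v_0(2b(\lambda))\,dm(\lambda),\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} --- (ii)]
We keep $f$, $W$, $U$ and $\omega$ from Section~\ref{sec:poisson}. Recall that $W$ depends on finitely many variables only.

\emph{Step 1: Smoothing.} For $r>0$, set
\[\Phi_r(a):=\int\log W(a+r\chi)\,d\nu(\chi).\]
This function is finite and plurisubharmonic in $a$. It is non-decreasing and convex in $\log r$. If $r\leq1/4$, then $\|z(s)\|_\infty+r<1$, and so
\begin{equation}\label{eq:sandwich}
\log W(z(s))\leq\Phi_r(z(s))\leq\int P_s\log W\,d\nu\leq\log\zeta(1+2\sigma).
\end{equation}
The middle inequality holds because the Poisson integral of $\log W$ is a separately harmonic majorant, and the last one says that $U\leq1$. Write $\Phi=\Phi_{1/10}$ and
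\[V(s):=\frac{2\sigma}{|1+s|^2}\exp\Phi(z(s))\leq\omega(s)U(s).\]
By \eqref{eq:invariant}, \eqref{eq:sandwich} and Lemma~\ref{lem:lower}, it suffices to prove that
\begin{equation}\label{eq:goal}
(\alpha-1)\int_{\CC_0}V^\alpha\,d\tau\leq1
\end{equation}
when $\alpha$ exceeds an absolute constant.

The function $V$ is upper semicontinuous, satisfies $0<V<1$, and tends to $0$ as $s$ leaves the compact subsets of $\CC_0$. It therefore attains its maximum $e^{-\delta}$, with $\delta>0$, at some $s_0=\sigma_0+it_0$. By Lemma~\ref{lem:crude},
\begin{equation}\label{eq:V2}
\int_{\CC_0}V^2\,d\tau\ll1,
\end{equation}
so the left-hand side of \eqref{eq:goal} is $\ll\alpha e^{-(\alpha-2)\delta}$ for $\alpha\geq2$. Given $\delta_0>0$, this proves \eqref{eq:goal} for $\delta\geq\delta_0$ once $\alpha$ is large in terms of $\delta_0$. From now on, we may thus assume that $\delta$ is smaller than any prescribed absolute constant.

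Both $\omega(s_0)$ and $U(s_0)$ lie in $[e^{-\delta},1]$. By \eqref{eq:basic}, $|s_0|$ is small. Moreover, $\omega(s_0)\leq1-2(1-\gamma)\sigma_0+\mathcal O(\sigma_0^2)$, where $\gamma<1$ is Euler's constant. Using \eqref{eq:basic} once more, we obtain
\begin{equation}\label{eq:close}
\sigma_0\ll\delta\qquad\text{and}\qquad\big\|\sqrt W-\sqrt{P_{s_0}}\big\|_{L^2(\nu)}^2\leq2-2e^{-\delta/2}\leq\delta.
\end{equation}
We also have $\Phi(z(s_0))\geq\log\zeta(1+2\sigma_0)-\delta\geq\Phi_{1/4}(z(s_0))-\delta$. Convexity in $\log r$ then implies that
\begin{equation}\label{eq:convex}
\Phi_{1/10+\veps}(z(s_0))-\Phi(z(s_0))\ll\veps\delta,\qquad0<\veps\leq1/10.
\end{equation}

\emph{Step 2: Decay away from the maximum.} We claim that
\begin{equation}\label{eq:decay}
V(s)\ll\delta+\Delta(s,s_0)^{-1/2},\qquad s\in\CC_0.
\end{equation}
By \eqref{eq:basic} and \eqref{eq:close}, $\sqrt{U(s)}\leq\sqrt\delta+\int\sqrt{P_{s_0}P_s}\,d\nu$. Lemma~\ref{lem:moments} and \eqref{eq:distance} now give
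\[V(s)\ll\delta+\omega(s)E(s,s_0)^{-1/2}\ll\delta+\frac{\sqrt{\sigma\sigma_0}}{|1+s|^{3/2}}\,|\zeta(1+s+\overline{s_0})|.\]
The claim follows from the standard bound $|w\zeta(1+w)|\ll|1+w|^{3/2}$ in $\CC_0$.

\emph{Step 3: Estimates near the maximum.} We use the coordinate $\xi=(s-s_0)/(s+\overline{s_0})\in\DD$. If $|\xi|=\rho$, then $\Delta(s,s_0)$ equals $\Delta_\rho:=(1-\rho^2)^{-1}$. Write $V(s)=e^{-\delta}(1-|\xi|^2)e^{\psi(\xi)}$, that is,
\begin{equation}\label{eq:psi}
\psi(\xi)=\Phi(z(s))+\log\frac{|s+\overline{s_0}|^2}{2\sigma_0|1+s|^2}+\delta.
\end{equation}
The left-hand side of \eqref{eq:goal} becomes $e^{-\alpha\delta}\int_\DD e^{\alpha\psi}\,d\mu_\alpha$. The function $\psi$ is subharmonic, and the choice of $s_0$ means that
\begin{equation}\label{eq:max}
\psi(0)=0\qquad\text{and}\qquad\psi(\xi)\leq\log\Delta_{|\xi|}.
\end{equation}
Let $I(\rho)\geq0$ be the mean of $\psi$ over $|\xi|=\rho$. We claim that there is an absolute constant $\kappa\geq2$ such that
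\begin{equation}\label{eq:two}
\sup_{|\xi|\leq\rho}\psi(\xi)\ll\sqrt\delta\,\Delta_\rho\quad\text{and}\quad I(\rho)\ll\delta\rho\,\Delta_\rho^\kappa,\qquad\text{if }\Delta_\rho\leq\delta^{-1/2}.
\end{equation}

For $|\xi|\leq\rho$ in this range, \eqref{eq:close} gives
\begin{equation}\label{eq:small}
|s+\overline{s_0}|=\frac{2\sigma_0}{|1-\xi|}\ll\delta\Delta_\rho\leq\sqrt\delta\qquad\text{and}\qquad|s-s_0|\ll\rho\sqrt\delta.
\end{equation}
In particular, \eqref{eq:localdistance} applies to $s$ and $s_0$. From \eqref{eq:entropy}, \eqref{eq:sandwich} and \eqref{eq:psi}, we get
\[\psi(\xi)\leq\int P_s\log\frac W{P_{s_0}}\,d\nu+\log\frac{|(s+\overline{s_0})\zeta(1+s+\overline{s_0})|^2}{2\sigma_0\zeta(1+2\sigma_0)\,|1+s|^2}+\delta.\]
The denominator in the second term is at least $1$, so this term is $\ll\delta\Delta_\rho$ by \eqref{eq:small}. Since $\log y\leq2(\sqrt y-1)$, the first term is at most
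\[2\,\big\|\sqrt W-\sqrt{P_{s_0}}\big\|_{L^2(\nu)}\left(\int\frac{P_s^2}{P_{s_0}}\,d\nu\right)^{1/2}\ll\sqrt\delta\,\Delta_\rho,\]
by \eqref{eq:close} and Lemma~\ref{lem:moments}. This proves the first half of \eqref{eq:two}.

For the second half, we apply Lemma~\ref{lem:psh}, in the variables on which $W$ depends, with
\[\veps=\frac\rho{10},\qquad v(a)=\Phi(z(s_0)+\veps a)-\Phi(z(s_0)),\qquad b(\lambda)=\frac{z(s)-z(s_0)}\veps,\]
where $s$ is the point corresponding to $\xi=\rho\lambda$. As $p_j^{-1/2}\log p_j\leq1$, it follows from \eqref{eq:small} that $\|b\|_\infty\ll\sqrt\delta$, and so $\|b\|_\infty\leq1/4$. Furthermore, $\|b\|_2^2\ll1+\log\Delta_\rho$. For $\rho\geq1/2$ this follows from \eqref{eq:localdistance}, and for $\rho<1/2$ it follows from the case $\rho=1/2$ and the Schwarz lemma.

If $\chi$ and $\chi'$ are independent with law $\nu$, then the variables $\veps\chi_j+\chi_j'/10$ are independent, rotation invariant and bounded by $1/10+\veps$. The means of $\log W$ over tori centered at $z(s_0)$ increase with each radius. Hence, by \eqref{eq:convex},
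\[\int v\,d\nu\leq\Phi_{1/10+\veps}(z(s_0))-\Phi(z(s_0))\ll\rho\delta.\]
Finally, $I(\rho)=\int_\TT v\circ b\,dm$, because the logarithm in \eqref{eq:psi} is harmonic. Lemma~\ref{lem:psh} now completes the proof of \eqref{eq:two}.

\emph{Step 4: Harmonic majorants.} Define $\rho_*$ by $\Delta_{\rho_*}^\kappa=\delta^{-1/4}$. Let $R\in(0,1/2]$ be an absolute constant, to be chosen in Step~5, and assume that $\delta$ is small in terms of $R$. Below, $C$ denotes constants independent of $R$, while $C_R$ may depend on $R$. We claim that on each circle $|\xi|=\rho\leq\rho_*$ there is a real function $g$ such that
\begin{equation}\label{eq:g}
\psi\leq CR\delta+g,\qquad\int_\TT g(\rho\lambda)\,dm(\lambda)\leq C_R\delta\rho^2\Delta_\rho^\kappa,\qquad|g|\leq C\sqrt{R\delta}\,\rho+C_R\sqrt\delta\,\rho^2\Delta_\rho^\kappa.
\end{equation}

For $r$ with $\Delta_r\leq\delta^{-1/2}$, let
\[H_r(\xi)=I(r)+\mre\sum_{n\geq1}c_n(r)\xi^n\]
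be the Poisson integral of $\psi$ in the disc $|\xi|<r$. Then $\psi\leq H_r\ll\sqrt\delta\,\Delta_r$ and $H_r(0)\geq0$, so Carath\'eodory's inequality gives
\begin{equation}\label{eq:coefficients}
|c_n(r)|\,r^n\ll\sqrt\delta\,\Delta_r.
\end{equation}
If $R/2\leq\rho\leq\rho_*$, we take $g=H_r$ with $r=(1+\rho)/2$. Here $\Delta_r\leq2\Delta_\rho\leq\delta^{-1/2}$. By \eqref{eq:two} and \eqref{eq:coefficients}, $I(r)\ll\delta\Delta_\rho^\kappa$ and $|g-I(r)|\ll\sqrt\delta\,\Delta_\rho^2$ on $|\xi|=\rho$. This gives \eqref{eq:g}.

If $\rho<R/2$, we take $g=H_R-I(R)$, which has mean zero. Since $I(R)\ll R\delta$, the claim follows from \eqref{eq:coefficients} once we know that $|c_1(R)|\ll\sqrt{R\delta}$. To see this, consider the circle $|\xi|=\eta$, where $\eta=\sqrt{R\delta}<R$. By \eqref{eq:max}, both $H_R-\psi$ and $\log\Delta_\eta-\psi$ are non-negative there. Their means are at most $I(R)$ and $2\eta^2$, respectively. The first Fourier coefficient of their difference is $c_1(R)\eta/2$. Hence $|c_1(R)|\eta/2\leq I(R)+2\eta^2\ll\eta^2$, as desired.

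\emph{Step 5: Conclusion.} Let $\rho\leq\rho_*$. As $\sqrt\delta\,\Delta_\rho^\kappa\leq\delta^{1/4}$ and $\delta$ is small in terms of $R$, the last bound in \eqref{eq:g} implies that
\[|g|\leq CR\delta+\frac{\rho^2}2\leq CR\delta+\frac12\log\Delta_\rho.\]
Using \eqref{eq:g} and the inequality $e^y\leq1+y+y^2e^{|y|}$, we get
\[\int_\TT e^{\alpha\psi(\rho\lambda)}\,dm(\lambda)\leq e^{CR\alpha\delta}\Big(1+\delta\big(C_R\alpha\rho^2+CR\alpha^2\rho^2+C_R\alpha^2\rho^4\big)\Delta_\rho^{2\kappa+\alpha/2}\Big).\]
For $\alpha\geq8\kappa+4$ and $j=1,2$,
\[\int_\DD|\xi|^{2j}\Delta_{|\xi|}^{2\kappa+\alpha/2}\,d\mu_\alpha(\xi)=(\alpha-1)\int_0^1y^j(1-y)^{\alpha/2-2\kappa-2}\,dy\ll\alpha^{-j}.\]
Consequently,
\[e^{-\alpha\delta}\int_{|\xi|\leq\rho_*}e^{\alpha\psi}\,d\mu_\alpha\leq\exp\big(-\alpha\delta+CR\alpha\delta+C_R\delta\big).\]
We now fix $R$ so that $CR\leq1/2$ in this estimate. This in turn fixes the upper bound $\delta_0\leq1/2$ for $\delta$. If $\alpha\geq2C_R+4$, then the disc $|\xi|\leq\rho_*$ contributes at most $e^{-2\delta}\leq1-\delta$ to \eqref{eq:goal}.

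For $|\xi|>\rho_*$, \eqref{eq:decay} gives $V\ll\delta^{1/(8\kappa)}$, so $V\leq\delta^{1/(9\kappa)}$ as $\delta$ is small. By \eqref{eq:V2}, this region contributes $\ll\alpha\delta^{(\alpha-2)/(9\kappa)}$. Since $\delta\leq1/2$, the contribution is at most $\delta$ when $\alpha$ exceeds an absolute constant. Adding the two contributions, we obtain \eqref{eq:goal}.
\end{proof}

\section{The threshold}\label{sec:threshold}

To improve on the test functions \eqref{eq:kernel}, we multiply them by a factor which vanishes at the point where they concentrate.

\begin{lem}\label{lem:zero}
If $0<p<2$, $q>p$ and $\alpha=q/p$, then
\[C(p,q)\geq\left(\frac2{\Gamma(1+p/2)}\right)^{1/p}\left(\int_\DD|\xi|^q\,d\mu_\alpha(\xi)\right)^{1/q}.\]
\end{lem}

\begin{proof}
For $x>0$, put $r_j=p_j^{-1/2-x}$ and $c_j=2xr_j\log p_j$. Let $f_x=k_xg_x$, where
\[g_x(s)=\sum_{j=1}^\infty c_j\big(p_j^{-s}-r_j\big).\]
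Since $g_x\in\HH^2$, H\"older's inequality shows that $f_x\in\HH^p$, and
\[\|f_x\|_{\HH^p}^p=\int\Big|\sum_jc_j(\chi_j-r_j)\Big|^pP_x(\chi)\,d\nu(\chi).\]
With respect to $P_x\,d\nu$, the variables $\chi_j-r_j$ are independent and bounded by $2$. They and their squares have mean zero, and $|\chi_j-r_j|^2$ has mean $1-r_j^2$. As $x\to0$, we have $\sup_jc_j\to0$ and $\sum_jc_j^2(1-r_j^2)\to1$. By the central limit theorem, the sum converges in distribution to a standard complex Gaussian. Its second moments are bounded and $p<2$, so $\|f_x\|_{\HH^p}^p\to\Gamma(1+p/2)$.

Next, fix $w\in\CC_0$ and put $s=xw$ and $\xi=(1-w)/(1+w)$. Recall that $\sum_jp_j^{-1-y}\log p_j=1/y+\mathcal O(1)$ as $y\to0$ in $\CC_0$. Thus $g_x(1/2+s)\to\xi$ as $x\to0$, and
\[\frac{2\sigma|f_x(1/2+s)|^p}{|1+s|^2}\longrightarrow(1-|\xi|^2)\,|\xi|^p.\]
The measure $\tau$ is invariant under dilations, so \eqref{eq:invariant} and Fatou's lemma give
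\[\liminf_{x\to0}\|f_x\|_{A^q_{\alpha,\ii}}^q\geq2^\alpha\int_\DD|\xi|^q\,d\mu_\alpha(\xi).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} --- (iii)]
By Lemma~\ref{lem:kulikov}~(a), $C(p,q)$ is non-increasing in $q$. It is lower semicontinuous, being the supremum over Dirichlet polynomials of continuous functions of $q$. In view of Lemma~\ref{lem:lower}, the set where $C(p,q)=2^{1/p}$ is therefore a relatively closed half-line in $(p,\infty)$. It contains $2$ by Theorem~\ref{thm:hilbert}, and $\alpha_0p$ by part (ii).

It remains to check that this set does not contain $q=\alpha p$ for $\alpha=1+(2-p)/11$. By Jensen's inequality and the expansion of $\log|\xi|^2$ in powers of $1-|\xi|^2$,
\[\frac1q\log\int_\DD|\xi|^q\,d\mu_\alpha\geq\int_\DD\log|\xi|\,d\mu_\alpha=-\frac12\sum_{k=1}^\infty\frac{\alpha-1}{k(k+\alpha-1)}\geq-\frac{\pi^2}{12}(\alpha-1).\]
The function $\log\Gamma(1+y)$ vanishes at $0$ and $1$, and its second derivative is at least $\pi^2/6-1>0.64$ on $[0,1]$. Hence $\log\Gamma(1+p/2)\leq-0.08\,p(2-p)$. Lemma~\ref{lem:zero} now yields
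\[\log\frac{C(p,q)}{2^{1/p}}\geq\left(0.08-\frac{\pi^2}{132}\right)(2-p)>0.\qedhere\]
\end{proof}

\begin{rem}
For a Dirichlet polynomial $f$, the norm in $A^q_{q/p,\ii}$ tends to $\|f\circ\mathcal T\|_{H^p(\DD)}$ as $q\to p$. Harper's theorem \cite{Harper} therefore shows that $C(p,q)\to\infty$ as $q\to p$ when $0<p<2$. This already implies that $q_*(p)>p$. The role of Lemma~\ref{lem:zero} is to give the correct order of $q_*(p)-p$.
\end{rem}

\section{Composition operators}\label{sec:comp}

We begin with linear symbols.

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Let $\mu$ be the image of $\nu$ under $\mathcal B\varphi$, so that $\|f\circ\varphi\|_{\HH^q}=\|f\|_{L^q(\mu)}$ for Dirichlet polynomials $f$. This measure is carried by a bounded subset of $\CC_{1/2}$. Put $\alpha=(d+1)/2>1$. It is known (see \cite[Lem.~8.2]{QS} and \cite[Sec.~4]{BB}) that
\[\sup_{t\in\RR}\mu\big([1/2,1/2+\veps]\times[t-\veps/2,t+\veps/2]\big)\asymp_\varphi\veps^\alpha,\qquad0<\veps\leq1.\]
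By the Carleson measure theorem for Bergman spaces \cite[Sec.~7.2]{Zhu}, $A^{\alpha p}_{\alpha,\ii}$ embeds into $L^{\alpha p}(\mu)$. Theorem~\ref{thm:main}~(i) then gives boundedness for $q=\alpha p$, and hence for all smaller $q$.

Conversely, if $w=\veps+it$, then $|k_w|^p\gg1/\veps$ on the square above. Boundedness thus forces $\veps^{\alpha-q/p}$ to stay bounded as $\veps\to0$, which means that $q\leq\alpha p$.
\end{proof}

Let us finally consider a general Gordon--Hedenmalm symbol of characteristic zero \cite{GH}. This is a Dirichlet series $\varphi(s)=\sum_{n\geq1}c_nn^{-s}$ which converges uniformly in $\CC_\veps$ for every $\veps>0$ and maps $\CC_0$ into $\CC_{1/2}$. For $p<2$ the operator $\mathcal C_\varphi$ need not be bounded on $\HH^p$, since \eqref{eq:local} fails. Theorem~\ref{thm:hilbert} gives a sharp substitute, whose counterpart for $p=2$ is due to Brevig \cite{Brevig17b}. The slicing argument is taken from \cite[Sec.~2]{BB}.

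\begin{cor}\label{cor:norm}
Let $0<p<2$, and let $\varphi$ be as above with $a:=\mre c_1-1/2\leq1$. If $f\in\HH^p$ and $f\circ\varphi(s)=\sum_{n\geq1}b_nn^{-s}$, then
\[\left(\sum_{n=1}^\infty\frac{|b_n|^2}{d_{2/p}(n)}\right)^{1/2}\leq\left(\frac2a\right)^{1/p}\|f\|_{\HH^p}.\]
For every $0<a\leq1$, the constant is best possible for the symbol $\varphi(s)=\frac12+a\,\frac{1-2^{-s}}{1+2^{-s}}$.
\end{cor}

\begin{proof}
Put $\alpha=2/p$. We may assume that $f$ is a Dirichlet polynomial and, after a vertical translation, that $c_1$ is real. Replacing $\varphi$ by $\varphi(\cdot+\veps)$ and letting $\veps\to0$ at the end, we may also assume that $\mathcal B\varphi$ is a uniform limit of polynomials on the closed polydisc.

Let $\Omega(n)$ count the prime factors of $n$ with multiplicity. By \eqref{eq:dalpha}, $d_\alpha(n)\geq d_\alpha(2^{\Omega(n)})$. Since $\int_\DD|\lambda|^{2k}\,d\mu_\alpha=1/d_\alpha(2^k)$, we get
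\[\sum_{n=1}^\infty\frac{|b_n|^2}{d_\alpha(n)}\leq\int_{\TT^\infty}\int_\DD\big|f\big(\mathcal B\varphi(\lambda\chi)\big)\big|^2\,d\mu_\alpha(\lambda)\,d\nu(\chi).\]
For fixed $\chi$, the map $\lambda\mapsto\mathcal T^{-1}(\mathcal B\varphi(\lambda\chi))$ sends $\DD$ into itself and $0$ to $(1-a)/(1+a)$. By Littlewood's subordination principle \cite[Ch.~11]{Zhu}, the inner integral is at most $a^{-\alpha}\|f\|_{A^2_{\alpha,\ii}}^2$. The inequality now follows from Theorem~\ref{thm:hilbert}.

For the symbol in the last statement, the left-hand side is the $A^2_\alpha(\DD)$ norm of $z\mapsto f\big(\frac12+a\frac{1-z}{1+z}\big)$. We take $f=k_x$ and apply \eqref{eq:pointwise} at $z=(a-x)/(a+x)$. The $p$th power of this norm is then at least $4ax\zeta(1+2x)/(a+x)^2$, which tends to $2/a$ as $x\to0$.
\end{proof}

\end{document}
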